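# Field Theory of Infinitely and Randomly Driven Lattice Gases to Three and Four Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We renormalize the Langevin equation that describes randomly driven lattice gases and that has also been proposed for the limit of infinite drive. Its critical exponents have so far been known to two loops in $\varepsilon=3-d$. We obtain in closed form the exponents $\nu_\perp$ and $\omega$ to three loops, and $\eta$ to four:
$$1/\nu_\perp=2-\tfrac13\varepsilon-0.114269\,\varepsilon^2+0.143072\,\varepsilon^3,\qquad \eta=\tfrac{4}{243}\varepsilon^2\,(1+1.051916\,\varepsilon-0.451592\,\varepsilon^2).$$
The order parameter exponent follows to order $\varepsilon^3$, and the anisotropy and dynamic exponents to order $\varepsilon^4$. The static results also apply to uniaxial dipolar ferromagnets.

---

In the *driven lattice gas* (DLG) of Katz, Lebowitz and Spohn [1], particles with Ising attractions hop under a uniform field $E$, and at low temperature they segregate into stripes parallel to the field. The standard field theory of this transition [2] contains a current term and gives mean-field transverse exponents.

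For $E=\infty$, de los Santos and Muñoz [3] renormalized to one loop an equation without that term. They found a non-classical $\nu_\perp$ and argued that an anomalous anisotropy exponent appears at two loops. Schmittmann *et al.* [4] corrected the one-loop coefficient and showed that the lack of longitudinal diffusion causes infrared singularities at higher orders. Garrido, Muñoz and de los Santos [5] then restored the missing term.

The repaired equation is that of the *randomly driven*, or two-temperature, lattice gas [6–8]. Its use for the uniformly driven model is disputed (see the simulations in [9]), and we do not address that question. Its stationary state is the Gibbs state of a uniaxial dipolar ferromagnet, treated to leading order by Larkin and Khmel'nitskii and by Aharony [10], and to two loops by Brézin and Zinn-Justin [11]. The best expansions known to us are the two-loop ones [7,8,11],
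$$\nu_\perp=\frac12+\frac{\varepsilon}{12}+\frac{\varepsilon^2}{18}\Big(\frac{67}{108}+\ln\frac2{\sqrt3}\Big),\qquad \eta=\frac{4\varepsilon^2}{243}.\tag{1}$$
The three-loop study [12] concerns isotropic dipolar magnets, which have a different fixed point. Here we add one order to $\nu_\perp$ and two orders to $\eta$.

The equation in question is [5,6]
$$\partial_t\phi=\rho\nabla_\parallel^2\phi+\nabla_\perp^2\Big(\tau\phi-\nabla_\perp^2\phi+\frac{g}{3!}\phi^3\Big)+\sqrt2\,\nabla_\perp\!\cdot\boldsymbol\xi_\perp ,\tag{2}$$
with $\rho>0$ and unit white noise $\boldsymbol\xi_\perp$. Its drift is $\nabla_\perp^2\,\delta\mathcal H/\delta\phi$, where
$$\mathcal H=\frac12\int_{\mathbf k,q}\Big(k^2+\tau+\rho\frac{q^2}{k^2}\Big)|\phi|^2+\frac g{4!}\int d^dx\,\phi^4\tag{3}$$
and $\mathbf k$, $q$ are the transverse and parallel momenta.

We take two facts from [7,8]. First, the theory is renormalized by local counterterms $Z$, $Z_2$, $Z_4$ for $(\nabla_\perp\phi)^2$, $\phi^2$, $\phi^4$, and the nonanalytic term in (3) needs none. Second, the anisotropy exponent (defined by $q\sim k^{1+\Delta}$), the dynamic exponent and the order parameter exponent obey
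$$\Delta=1-\frac\eta2,\qquad z=4-\eta,\qquad \beta=\frac{\nu_\perp}2\Big(d-1+\frac\eta2\Big).\tag{4}$$
It is therefore enough to renormalize (3). We put $\delta=\varepsilon/2$ and define the bare coupling $u_0=\frac12(8\pi)^{\delta-1}g_0\rho_0^{-1/2}$. Then
$$\phi_0=Z^{1/2}\phi,\qquad \rho_0=\rho/Z,\qquad \tau_0=\tau Z_2/Z,\qquad u_0=\mu^\varepsilon u\,Z_4Z^{-3/2}.\tag{5}$$

From now on $t$ denotes the coordinate along the field. For $\tau=0$ and $\rho=1$ the free propagator is
$$\int\frac{dq}{2\pi}\,\frac{k^2e^{iqt}}{k^4+q^2}=\frac12e^{-k^2|t|}.\tag{6}$$
Once the coordinates $t_i$ of the vertices are fixed, *every momentum integral is Gaussian*, as in the time-ordered diagrams of critical dynamics [13].

Regard a graph with $L$ loops as an electrical network in which the line $(ij)$ has resistance $|t_{ij}|=|t_i-t_j|$. Let $U$ be $2^{-L}$ times the determinant of its loop resistance matrix. For a two-point graph, let $R$ be the resistance between the external vertices, so that the external momentum enters as $e^{-Rk^2}$. The coefficient of $u^L$ in a vertex graph, and of $-k^2u^L$ in a two-point graph, are respectively
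$$J=2^{-L}\int d^Lt\;U^{\delta-1},\qquad W=2^{1-L}\int d^{L-1}t\;R\,U^{\delta-1}.\tag{7}$$

We use minimal subtraction [14]. The operation $\mathcal R'$ subtracts subdivergences, $\mathcal K$ takes the pole part, and the *residue* of a graph $G$ is the coefficient of $1/\delta$ in $\mathcal{KR}'G$. Tadpoles vanish, and graphs that factorize at a vertex have no residue.

Because counterterms are local, $\mathcal{KR}'G$ does not depend on the infrared cutoff, provided the same cutoff is used in the subtractions. This is Vladimirov's infrared rearrangement [15]. We usually require some length $N(t)$ to be less than one, and the integral over the overall scale then gives $N^{-L\delta}/(L\delta)$.

A graph is specified by listing its lines, with powers for multiple lines. Auxiliary variables are defined separately for each graph. The following constants are used throughout:
$$\ell=\ln\tfrac43,\quad m=\ln\tfrac32,\quad \kappa=\ln\tfrac98,\quad \lambda=\ln\tfrac85,\quad \zeta_2=\tfrac{\pi^2}6,$$
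$$s=\ell+\tfrac23,\qquad h=10m+\ell-4,\qquad P=\tfrac12\zeta_2-\mathrm{Li}_2(\tfrac13).$$
Here $\mathrm{Li}_2(x)=\sum_{n\ge1}x^n/n^2$. We also need $\mathrm{Cl}_2(\vartheta)=\mathrm{Im}\,\mathrm{Li}_2(e^{i\vartheta})$ and Euler's beta function $B$.

We begin with the two-point graphs $W_{n+1}$ in which a chain of $n$ bubbles runs parallel to one line. The sunset $W_2$ and the graph $W_3$ are the only contributions to $Z$ up to three loops.

Let the steps of the chain add up to $1$ in one direction and to $x<1$ in the other, and put the cutoff on the larger sum. Then $R=(1-x^2)/(3-x)$, and $U$ is $(3-x)/4$ times the product of the step lengths. If $j$ steps make up $x$, Dirichlet's integral gives
$$W_{n+1}=\frac{2^{1-n}\,C}{(n+1)\delta}\sum_{j=0}^{n-1}\binom nj\frac{\Gamma(\delta)^n\,\Psi_j}{\Gamma(j\delta)\,\Gamma((n-j)\delta)},\qquad C=\frac49\Big(\frac34\Big)^\delta.\tag{8}$$
For $j=0$ the ratio $\Psi_j/\Gamma(j\delta)$ stands for $1$. Otherwise
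$$\Psi_j=\int_0^1\!dx\,x^{j\delta-1}(1-x^2)\Big(1-\frac x3\Big)^{\delta-2}=\frac1{j\delta}+c_0+\delta(c_1+jc_2)+O(\delta^2).$$
The partial fractions
$$\psi(x)\equiv\frac{1-x^2}{x(1-x/3)^2}=\frac1x+\frac{10}{3-x}-\frac{24}{(3-x)^2}$$
give
$$c_0=10m-4,\qquad c_1=12m-4-5m^2-\mathrm{Li}_2(\tfrac13),\qquad c_2=8m-10\,\mathrm{Li}_2(\tfrac13).$$
Hence
$$W_2=\frac C{2\delta},\qquad W_3=\frac C{3\delta}\Big[\frac2\delta+c_0+\delta(c_1+c_2-\zeta_2)+O(\delta^2)\Big].\tag{9}$$
Since $\mathcal R'W_3=W_3-2W_2/\delta$,
$$\mathcal KW_2=\frac2{9\delta},\qquad \mathcal{KR}'W_3=\frac4{27}\Big(-\frac1{\delta^2}+\frac h\delta\Big).\tag{10}$$

The vertex graphs that do not factorize are the bubble, which equals $1/\delta$, the two-loop graph $S=(12)^2(13)(23)$, and six three-loop graphs:
$$V_1=(12)^2(23)^2(14)(34),\quad V_2=(12)^2(34)^2(13)(24),\quad V_3=(12)^3(13)(34)(24),$$
$$V_4=(12)^2(13)(23)(14)(24),\quad V_5=(12)^2(13)(23)(14)(34),\quad V_6=\text{tetrahedron}.$$

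Several of them contain a vertex whose only two lines end at points a distance $a$ apart. Its position enters $U$ through a factor $\Lambda=\Lambda_0+b$, where $b$ is its distance from the segment between those points. Its measure is therefore an atom of weight $a$ at $b=0$, plus $2\,db$. With the cutoff $\Lambda<1$, integrating over this vertex and over the scale produces the factor
$$\frac{1}{L\delta}\,\Lambda_0^{-(L-1)\delta}\Big(\frac1\delta+\frac a{\Lambda_0}\Big).\tag{11}$$
For $S$ we have $U=a\Lambda$ and $\Lambda_0=3a/4$, so
$$J_S=\Big(\frac43\Big)^\delta\Big(\frac1{2\delta^2}+\frac1{3\delta}\Big),\qquad \mathcal{KR}'S=-\frac1{2\delta^2}+\frac s{2\delta}.\tag{12}$$

In $V_1$, let $x,y$ be the lengths of the bubbles and $a=|t_{13}|$. Then $U=xy\Lambda$ and $\Lambda_0=(x+y+2a)/4$. Separating parallel from antiparallel steps, (11) gives
$$J_1=\frac{(4/3)^{2\delta}}{6\delta}\bigg\{\frac{B(\delta,\delta)}2\Big(\frac1\delta+\frac43\Big)+\int_0^1\!dx\,x^{\delta-1}\Big(1-\frac x3\Big)^{-2\delta}\Big[\frac1\delta+\frac{4(1-x)}{3-x}\Big]\bigg\}.\tag{13}$$
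The braces equal $2/\delta^2+8/(3\delta)-2P-8m/3+O(\delta)$, and $\mathcal R'V_1=J_1-2J_S/\delta+1/\delta^3$. In $V_2$, sliding one bubble past the other leads to the same integral and the same subtractions.

In $V_3$ we use the cutoff $2k^2>1$ on the momentum that runs around the ring. With $a=|t_{12}|$, the sunset is proportional to $a^{2\delta-2}e^{-k^2a/3}$. The other three lines convolve to $e^{-k^2a}(3+3k^2a+k^4a^2)/(16k^4)$. Therefore
$$J_3=\frac{\Gamma(1+2\delta)}{\Gamma(1-\delta)}\,\frac{(27/16)^\delta}{9\delta}\Big[-\frac2{\delta(1-2\delta)}+\frac3{2\delta}+\frac34\Big].\tag{14}$$
Inserting $k^2$ in a bubble multiplies it by $3/4$. The sunset counterterm thus adds $1/[6\delta^2\Gamma(1-\delta)]$.

In $V_4$, put $w=3|t_{12}|/4$, and let $\Lambda-w$ and $\Lambda'-w$ be the distances of vertices 3 and 4 from the segment $12$. Then $U=\frac43w(\Lambda\Lambda'-w^2/9)$. We impose $\Lambda,\Lambda'<1$ and expand in $w^2/(9\Lambda\Lambda')\le1/9$:
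$$J_4=\Big(\frac43\Big)^\delta\sum_{n\ge0}\frac{(1-\delta)_n}{n!\,9^n}\int_0^1\!dw\,w^{\delta-1}\Big[\frac23w^\delta+\frac{w^\delta-w^n}{n-\delta}\Big]^2$$
$$=\frac{(4/3)^\delta}{3\delta}\Big[\frac1{\delta^2}+\frac2{3\delta}+\frac12+\frac43\kappa+\mathrm{Li}_2(\tfrac19)+O(\delta)\Big].\tag{15}$$
The subtracted graph is $\mathcal R'V_4=J_4-1/\delta^3-2(\mathcal{KR}'S)/\delta$.

In $V_5$, set $t_1=0$, $t_3=1$, $x=|t_2|$ and $1/y=\frac12(1+x/2+|t_2-1|)$. Then $U=x\Lambda/y$ with $\Lambda_0=1-y/4$. Define
$$M[f]=\int dt_2\,(x/y)^{\delta-1}f .$$
On the three branches $t_2<0$, $0<t_2<1$ and $t_2>1$, this measure is $y^{-2\delta}dy$ times
$$(\tfrac43)^\delta(1-y)^{\delta-1}\ \text{ on }(0,1),\qquad 4^\delta(y-1)^{\delta-1}\ \text{ on }(1,\tfrac43),\qquad (\tfrac43)^\delta\ \text{ on }(0,\tfrac43).$$
Write $M[f]=2f_0/\delta+M'[f]$, where $f_0$ is the value at $x=0$. At $\delta=0$,
$$M'[f]=2\ell f_0+\int_0^{4/3}\frac{f-f_0}{|1-y|}\,dy+\int_0^{4/3}f\,dy,\tag{16}$$
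where the last integral runs over the third branch. We find
$$M'[1]=2s+\delta M_1+O(\delta^2),\qquad M_1=\ell^2-\tfrac43\ell+\tfrac83+2\zeta_2+2\,\mathrm{Li}_2(-\tfrac13),\tag{17}$$
$$M'[\Lambda_0^{-1}-2\ln\Lambda_0]=4\ell^2+\tfrac83+2\,\mathrm{Li}_2(-\tfrac13)+2\,\mathrm{Li}_2(\tfrac19)+O(\delta).$$
By (11),
$$J_5=\frac1{12\delta}\Big\{\frac2\delta\Big(\frac43\Big)^{2\delta}\Big(\frac1\delta+\frac43\Big)+\frac{M'[1]}\delta+M'[\Lambda_0^{-1}-2\ln\Lambda_0]+O(\delta)\Big\}.\tag{18}$$
Here $\mathcal R'V_5=J_5-(J_S+\mathcal{KR}'S)/\delta$. We simplify the result with $\mathrm{Li}_2(-\frac13)=\frac12\mathrm{Li}_2(\frac19)-\mathrm{Li}_2(\frac13)$.

The tetrahedron has no subdivergence, and its 24 vertex orderings contribute equally. If the successive gaps are $x-1$, $1$ and $y-1$, the determinant factorizes: $U=\frac14(x+y-1)(3xy-1)$. The residue is
$$r_6=4\int_1^\infty\!\!\int_1^\infty\frac{dx\,dy}{(x+y-1)(3xy-1)}=4\int_1^\infty\frac{\ln[3x^2/(3x-1)]}{3x^2-3x+1}\,dx .$$
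The substitution $1/x=\frac32-\frac{\sqrt3}2\tan\theta$ turns it into
$$r_6=\frac8{\sqrt3}\int_{\pi/6}^{\pi/3}\!d\theta\,\ln\frac{\cos^2\theta}{\sin(\frac\pi3-\theta)\sin(\frac\pi3+\theta)}=\frac4{\sqrt3}\,\mathrm{Cl}_2\Big(\frac\pi3\Big)=2.343907 .\tag{19}$$

Expanding (13)–(18) gives the other residues,
$$\begin{aligned}
r_1=r_2&=\tfrac16\ell^2+\tfrac29\ell-\tfrac49m-\tfrac13P&&=-0.254568,\\
r_3&=-\tfrac{13}{36}+\tfrac1{18}\ell-\tfrac19m&&=-0.390180,\\
r_4&=\tfrac16+\tfrac16\ell^2-\tfrac29\ell+\tfrac49m+\tfrac13\mathrm{Li}_2(\tfrac19)&&=0.334858,\\
r_5&=\tfrac49+\tfrac12\ell^2+\tfrac13P+\tfrac13\mathrm{Li}_2(\tfrac19)&&=0.676030 .
\end{aligned}\tag{20}$$
The table lists all the poles, together with the usual $\phi^4$ weights $w_G$ [14].

| Graph | $\delta^{-3}$ | $\delta^{-2}$ | $\delta^{-1}$ | $w_G$ in $Z_4$ | $w_G$ in $Z_2$ |
|---|---|---|---|---|---|
| bubble | 0 | 0 | $1$ | $3/2$ | $1/2$ |
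| $S$ | 0 | $-1/2$ | $s/2$ | $3$ | $1/2$ |
| $V_1$ | $1/3$ | $-s/3$ | $r_1$ | $3/2$ | $1/4$ |
| $V_2$ | $1/3$ | $-s/3$ | $r_2$ | $3/2$ | $0$ |
| $V_3$ | 0 | $1/9$ | $r_3$ | $1/2$ | $1/6$ |
| $V_4$ | $1/3$ | $-2s/3$ | $r_4$ | $3/4$ | $1/4$ |
| $V_5$ | $1/6$ | $-s/2$ | $r_5$ | $6$ | $1$ |
| $V_6$ | 0 | 0 | $r_6$ | $1$ | $0$ |

The weights of $W_2$ and $W_3$ in $Z$ are $1/6$ and $1/4$.

Each $Z$ factor has the form $1-\sum_G(-u)^Lw_G\,\mathcal{KR}'G$, and its logarithmic derivative with respect to $\mu$ is $2\sum_GL(-u)^Lw_Gr_G$. Call these derivatives $\eta(u)$, $\gamma_2(u)$ and $\gamma_4(u)$. By (5), $\beta_u=u(-\varepsilon-\gamma_4+\frac32\eta)$ and $1/\nu_\perp=2+\gamma_2-\eta$. The renormalization group functions are therefore
$$\begin{aligned}
\beta_u&=-\varepsilon u+3u^2-b_2u^3+b_3u^4+O(u^5),\\
1/\nu_\perp&=2-u+n_2u^2-n_3u^3+O(u^4),\\
\eta&=\tfrac4{27}u^2-\tfrac29hu^3+e_4u^4+O(u^5).
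\end{aligned}\tag{21}$$
The two-loop coefficients are $b_2=\frac{34}9+6\ell$ and $n_2=\frac{14}{27}+\ell$, and $e_4$ is computed below. The three-loop coefficients are
$$\begin{aligned}
b_3&=18r_1+3r_3+\tfrac92r_4+36r_5+6r_6-\tfrac13h\\
&=17+\tfrac{17}6\ell-\tfrac{29}3m+\tfrac{87}4\ell^2+6P+\tfrac{27}2\mathrm{Li}_2(\tfrac19)+8\sqrt3\,\mathrm{Cl}_2(\tfrac\pi3)=34.04048,\\
n_3&=\tfrac32(r_1+r_4)+r_3+6r_5-\tfrac29h\\
&=\tfrac{31}9-\tfrac16\ell-\tfrac73m+\tfrac72\ell^2+\tfrac32P+\tfrac52\mathrm{Li}_2(\tfrac19)=3.710357 .
\end{aligned}\tag{22}$$

The infrared stable fixed point is
$$u^*=\frac\varepsilon3+\frac{b_2}{27}\varepsilon^2+\frac{2b_2^2-3b_3}{243}\varepsilon^3+O(\varepsilon^4).$$
Evaluating (21) there, we obtain *the three-loop exponents*
$$\begin{aligned}
\frac1{\nu_\perp}={}&2-\frac\varepsilon3-\Big(\frac{20}{243}+\frac\ell9\Big)\varepsilon^2\\
&+\Big[\frac{260}{729}-\frac{118}{27}\ell-\frac89m-\frac{\ell^2}4+\frac P2+2\,\mathrm{Li}_2(\tfrac19)+\frac8{\sqrt3}\mathrm{Cl}_2(\tfrac\pi3)\Big]\frac{\varepsilon^3}{27}+O(\varepsilon^4),
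\end{aligned}\tag{23}$$
$$\eta=\frac{4\varepsilon^2}{243}\Big[1+\Big(\frac{230}{81}+\frac56\ell-5m\Big)\varepsilon+\eta_2\,\varepsilon^2+O(\varepsilon^3)\Big],\tag{24}$$
$$\omega=\beta_u'(u^*)=\varepsilon-\frac{b_2}9\varepsilon^2+\frac{6b_3-2b_2^2}{81}\varepsilon^3+O(\varepsilon^4).\tag{25}$$
The exponent $\omega$ governs corrections to scaling. Through order $\varepsilon^2$, Eqs. (23) and (24) reproduce (1).

The remaining coefficient in (24) is
$$\eta_2=\frac{5b_2^2-6b_3}{81}-\frac{hb_2}6+\frac34e_4 ,\tag{26}$$
so one more order of $\eta$ requires only the four-loop two-point function. With external vertices 1 and 2, its graphs are
$$W_a=(12)(13)^2(34)^2(24)^2,\qquad W_b=(12)^2(13)(34)^3(24),$$
$$W_c=(12)(13)(14)(23)(24)(34)^2,\qquad W_d=(13)^2(24)^2(14)(23)(34).$$
Their weights are $\frac18,\frac1{12},\frac14,\frac14$, and hence
$$e_4=r_a+\tfrac23r_b+2r_c+2r_d.\tag{27}$$

The graph $W_a$ is the case $n=3$ of (8):
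$$W_a=\frac{3C}{4\delta}\Big[\frac1{\delta^2}+\frac{c_0}\delta+c_1+\frac32(c_2-\zeta_2)+O(\delta)\Big].$$
Adding the subtractions $-3W_3/\delta+3W_2/\delta^2$, we get
$$\mathcal{KR}'W_a=\frac1{9\delta^3}-\frac h{9\delta^2}+\frac{r_a}\delta,\qquad r_a=\frac{\ell^2+2c_0\ell-2c_1+c_2-\zeta_2}{18}=-0.072436 .\tag{28}$$

For $W_b$ we put the cutoff on $|t_{12}|$ and scale $t_2-t_1$ to one. Let $y=|t_{34}|$ and $\alpha=|t_{13}|+y/3+|t_{42}|$. The integrand is $(3y^2/4)^{\delta-1}H(\alpha)$, where $H=4^{1-\delta}\alpha(1+2\alpha)^{\delta-2}$. Sliding the inner sunset along the axis gives
$$\Phi=aH(\alpha_0)+\int_{\alpha_0}^\infty H\,d\alpha,\qquad a=|1-t_{43}|,\quad \alpha_0=a+y/3 .$$
The shift of the critical temperature subtracts the value of $\Phi$ at $y=0$, which also removes the divergence at the upper limit. After an integration by parts,
$$W_b=\frac{(3/4)^\delta}{12\delta(1-2\delta)}\sum_{\mathrm{sign}\,t_{43}}\int_0^\infty dy\,y^{2\delta-1}\,\frac{d\Phi}{dy}.$$
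At $y=0$ the two derivatives add up to $-\frac23D$, with $D=H(1)-H'(1)=\frac43C(1-\frac\delta2)$. This gives the pole of the integral.

For its finite part we set $\delta=0$ and $v=3/(1+2\alpha_0)$. In the ranges $t_{43}<0$, $0<t_{43}<1$ and $t_{43}>1$, the integrand is $\frac2{81}dv$ times
$$\frac{-36+24v-2v^2}{1-v}\ \text{ on }(0,1),\qquad\frac{18-30v+10v^2}{v-1}\ \text{ on }(1,\tfrac95),\qquad\frac{3(-36+36v-10v^2)}{3+v}\ \text{ on }(0,\tfrac95).$$
Near $y=0$ we have $y\simeq\frac98(1-v)$ in the first range and $y\simeq\frac94(v-1)$ in the second. The finite part is therefore $\frac2{81}(282-16\kappa-704\lambda)$.

An insertion of $k^2$ replaces $H$ by $(H-H')/2$, so the sunset counterterm adds $D/(18\delta^2)$. Thus
$$\mathcal{KR}'W_b=\frac4{243\delta^2}+\frac{r_b}\delta,\qquad r_b=\frac{131-8\kappa-352\lambda}{243}=-0.145611 .\tag{29}$$

For $W_c$, set $t_3=0$, $t_4=1$ and $a=|t_{12}|$. For $i=1,2$ define $A_i=1+2(|t_i|+|t_i-1|)$ and $\theta_i=|t_i|-|t_i-1|$, and let $p=A_1A_2-1$. Kirchhoff's rules give
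$$U=\frac{p\,(a+R_0)}{32},\qquad R=\frac{aR_0}{a+R_0},\qquad R_0=\frac{A_1+A_2-2}8-\frac{\theta_1^2A_2+\theta_2^2A_1+2\theta_1\theta_2}{2p}.$$
We put the cutoff on the diameter of the set $\{t_i\}$, which agrees with the cutoff in (9). By symmetry,
$$W_c=\frac{I_1+2I_2+2I_3+I_4}{8\delta},$$
where $I_1,\dots,I_4$ are the integrals of $RU^{\delta-1}$ at unit diameter over the orderings $1342$, $3421$, $3241$ and $3124$. We need each of them through order $\delta^0$.

(i) In the ordering $1342$, $R/U=64(A_1A_2-5)/(3A_1A_2-7)^2$, and the measure is $dA_1dA_2/16$ on $A_i>3$. Its divergences are those of
$$\frac49\,3^\delta\!\int dA_1dA_2\,(A_1A_2)^{\delta-1}(A_1+A_2)^{-3\delta}=\frac49\Big(\frac1{\delta^2}-3\zeta_2\Big)+O(\delta).$$
The difference converges at $\delta=0$, where its integrand depends only on $A_1A_2$. This gives
$$\tfrac94I_1=\delta^{-2}-3\zeta_2+\mathrm{Li}_2(\tfrac7{27})-\tfrac87\ln\tfrac{27}{20}.\tag{30}$$

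(ii) In the ordering $3421$, rescale so that $t_4=xv$, $t_2=x$ and $t_1=1$. Then
$$I_2=4^{1-\delta}\int_0^1\!\!\int_0^1dx\,dv\;x^{2\delta-1}v^{\delta-1}f(x,v),$$
$$f=(1-x)\Big[1+x-\frac v4(1+6x+x^2)\Big]\Big[3-x-\frac v4(3+6x-x^2)\Big]^{\delta-2}.$$
Replacing $f$ by $f(x,0)f(0,v)/f(0,0)$ gives $\frac49\Psi_2\,[\delta^{-1}+2\delta\,\mathrm{Li}_2(-\frac13)]$. The remainder converges at $\delta=0$. After the $v$ integration it is
$$\frac49\int_0^1dx\Big[\psi(x)\ln\frac{1-x/3}{(1-x)(1-x/9)}-\frac{72(1-x)}{(3-x)^2(9-x)}\Big].$$
Using the partial fractions of $\psi$ and adding the two parts,
$$\tfrac94I_2=\frac1{2\delta^2}+\frac{c_0}\delta+c_1+2c_2+\zeta_2+5m^2-12m-\mathrm{Li}_2(\tfrac13)+\mathrm{Li}_2(\tfrac19)-9\,\mathrm{Li}_2(-\tfrac13).\tag{31}$$

(iii) In the ordering $3241$, $\theta_1=1$ and $A_2=3$. Write $A_1=A=\sigma^2-1$ and $\theta_2=\theta$, so that $p=3\sigma^2-4$ and $4a=A-1-2\theta$. The measure is $dA\,d\theta/8$, and
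$$\frac RU=\frac{256\,a}Q-\frac{2048\,pa^2}{Q^2},\qquad Q=9A^2-6A-11-4(3A+1)\theta-4A\theta^2 .$$
The discriminant of $Q$ in $\theta$ is the perfect square $(4p\sigma)^2$. Put $f_\pm=\ln\frac{(3\sigma\pm2)(\sigma\pm2)}{\sigma(3\sigma\pm4)}$. The $\theta$ integration gives
$$\begin{aligned}
\frac1{64}\int_{-1}^1\frac RU\,d\theta={}&\frac{f_+-f_-}{4\sigma}\Big[\frac8p-\frac1A+\frac{d}{d\sigma}\frac{2\sigma^3}{3p}\Big]+\frac{f_++f_-}{4A}\\
&-\frac4{3p}+\frac8{3(9A+5)}+\frac2{3(9A-7)} .
\end{aligned}$$
This decays as $2/(27A)$. Since the diameter is $(A+1)/4$, we integrate over $3<A<A_{\max}$ and subtract $\frac2{27}\ln(A_{\max}/4)$. Call the limit $Y$.

The term $8/p$ is integrated in the variable $(\sqrt3\sigma-2)/(\sqrt3\sigma+2)$, which runs from $\varrho=2-\sqrt3$ to $1$. It gives the first line below. The two terms with $1/A$ give the second line, and the rest gives the third:
$$\begin{aligned}
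Y={}&\tfrac1{\sqrt3}\big[\tfrac12\ln^2\varrho+\tfrac12\zeta_2-\mathrm{Li}_2(\varrho)+\mathrm{Li}_2(\varrho^2)-\mathrm{Li}_2(\varrho^3)+\tfrac12\mathrm{Li}_2(\varrho^4)\big]\\
&+\mathrm{Li}_2(\tfrac13)-\mathrm{Li}_2(-\tfrac13)-\tfrac12\mathrm{Li}_2(\tfrac19)+\tfrac12\mathrm{Li}_2(-\tfrac19)-\tfrac34\zeta_2\\
&+\tfrac1{27}(8-23\lambda-7\kappa)=0.0372183 .
\end{aligned}$$
The pole comes from $|t_{34}|\to0$ at unit diameter, where $R\to\frac13$ and $U\simeq\frac9{16}t_{34}^2$. Therefore
$$\tfrac94I_3=\frac2{3\delta}-\frac43\ell+18Y.\tag{32}$$

(iv) The ordering $3124$ is finite. Here $A_1=A_2=3$. With $\sigma=(\theta_1+\theta_2)/2$ and $Q=6-(2-a)^2-2\sigma^2$,
$$I_4=2\int_0^1da\int_{|\sigma|<1-a}d\sigma\,\Big(\frac{4a}Q-\frac{16a^2}{Q^2}\Big).$$
Let $b^2=1+2a-a^2/2$ and $f=\ln\frac{b+1-a}{b-1+a}$. The inner integral equals
$$16\int\frac{d\sigma}Q-\frac d{da}\Big[\frac{20+44a-6a^2}{3b}\,f\Big]-\frac{20}{3a}-\frac{44}{8-3a}.$$
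The last three terms together integrate to $-\frac{44}3\lambda$.

For the first term, use polar coordinates for $\mathbf X=(2-a,\sqrt2\sigma)$, so that $Q=6-X^2$. The sides of the triangle lie at distances $\sqrt6\cos\alpha$ from the origin, with $\alpha=\vartheta/2$ or $\vartheta$, where $\vartheta=\arccos\frac13$. The radial integration leaves $\ln[\sin(\alpha-\chi)\sin(\alpha+\chi)/\cos^2\chi]$, where $\chi$ is the angle from the normal to the side. On half of the triangle, $\chi$ runs over $(0,\vartheta/2)$ and $(\vartheta/2,\vartheta)$ respectively. Hence
$$I_4=8\sqrt2\,\big[3\,\mathrm{Cl}_2(\vartheta)-3\,\mathrm{Cl}_2(2\vartheta)+\mathrm{Cl}_2(3\vartheta)\big]-\tfrac{88}3\lambda=0.413282 .\tag{33}$$

Adding (30)–(33),
$$\tfrac94(I_1+2I_2+2I_3+I_4)=\frac2{\delta^2}+\frac{2c_0+4/3}\delta+\Sigma,\qquad\Sigma=-5.554162 .$$
The divergent subgraphs are one bubble and two copies of $S$, so $\mathcal R'W_c=W_c-W_3/\delta-2W_2\,\mathcal{KR}'S$. The result is
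$$\mathcal{KR}'W_c=\frac1{27\delta^3}-\frac{h+3s}{27\delta^2}+\frac{r_c}\delta,$$
$$r_c=\tfrac19\Big[\tfrac12\Sigma-\tfrac43(c_1+c_2-\zeta_2-c_0\ell)-\tfrac13\ell^2+2s\ell\Big]=0.105190 .\tag{34}$$

For $W_d$, we set $|t_{34}|=1$. Each external vertex then carries the measure $M$ introduced for $V_5$, with variables $x_i,y_i$. The rest of the integrand is $T=R\,(1-y_1y_2/4)^{\delta-1}$, where
$$R=v_1+v_2-1-\frac{v_1b_1+v_2b_2-2b_1b_2}{1-y_1y_2/4},\qquad v_i=1+\frac{x_i}2,\quad b_i=\frac{v_iy_i}2.$$
On the three branches, $b=(2+y)/6$, $(3y-2)/2$ and $(3y+2)/6$.

Let $T_0$ be the value of $T$ at $x_2=0$. When both $x_i$ vanish, $T=C$. With the cutoff $|t_{34}|<1$, subtracting the two bubbles leaves
$$\frac C{12\delta^3}-\frac{M'[T_0]}{12\delta^2}+\frac{(M'\otimes M')[T]}{16\delta}.\tag{35}$$

This cutoff does not control the tails $Cx_i^{2\delta-1}dt_i$ at $x_i>1$. We define (35) by analytic continuation and correct for this, in the spirit of the $R^*$ operation [16], by giving each tail its own cutoff $x_i<1$. In a term with $L$ loops, this replaces $\int_1^\infty x^{2\delta-1}dx=-1/(2\delta)$ by $1/[(L-2)\delta]$. Summed over the four tails and over $L=4,3$, the correction is $2W_2\,(M[1]/(4\delta)-1/\delta^2)$. The two subgraphs $S$ contribute $-2W_2\,\mathcal{KR}'S$. By (12) and (17), these two terms together add $M_1/(9\delta)+O(1)$ to (35).

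The single integral in (35) has the integrand of $W_3$, so $M[T_0]=C\,[B(\delta,-2\delta)+\Psi_1+\Psi_{-2}]$. Thus
$$M'[T_0]=C\big[-\delta^{-1}+2c_0+\delta(2c_1-c_2+\zeta_2)+O(\delta^2)\big].$$
In the double integral, poles arise only from the behavior $T\simeq4/(9y_i)$ at small $y_i$. Therefore
$$(M'\otimes M')[T]=-\frac8{9\delta}\Big(\frac43\Big)^\delta M'[1]+F_*+O(\delta),$$
where $F_*$ is the integral at $\delta=0$, with $\int_0^{y}dy'/y'$ read as $\ln y$.

By symmetry we may replace $v_2$ by $v_1$ and $v_2b_2$ by $v_1b_1$ in $R$. Applying (16) to vertex 2 then leaves the following function of $y=y_1$:
$$F=\frac{4G_1}y+\frac{4(4b-y)(w-4b)}{yw^2}\,G_2+b\Big[\frac{8(4b-y)}{w^2}-\frac{16(4b-y)}{yw(3-y)}-\frac{40}{3w}+\frac{32y+48}{3y(3-y)}\Big].$$
Here $w=4-y$, $G_1=\ln(1-y/3)$ and $G_2=\ln[w^2/(9-3y)]$.

We apply (16) once more to get $9F_*=9M'[F]$. The first term of (16) contributes $64\ell(1-m)$. The rational part of $F$ contributes $256+704\ell-\frac{416}3m-\frac{2368}3\lambda$ to the two integrals. The logarithmic part contributes
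$$\int_0^1\!dy\,\Big[\frac{72G_1}y+G_2\Big(\frac{16}y+\frac{120}w-\frac{448}{w^2}\Big)\Big]+\int_1^{4/3}\!dy\,G_2\Big(\frac{80}y+\frac{192}w-\frac{1408}{w^2}\Big)+\int_0^{4/3}\!dy\,\frac{36G_1+4G_2+32m}{|1-y|}.$$
Altogether,
$$\begin{aligned}
9F_*={}&64+16\ell-\tfrac{752}3m+\tfrac{272}3\lambda+220\ell^2-96\kappa^2-64\ell m\\
&+8\,\mathrm{Li}_2(\tfrac14)-368\,\mathrm{Li}_2(\tfrac13)+80\,\mathrm{Li}_2(\tfrac49)+192\,\mathrm{Li}_2(\tfrac38)\\
&-8\,\mathrm{Li}_2(-\tfrac13)-8\,\mathrm{Li}_2(\tfrac19)-32\,\mathrm{Li}_2(-\tfrac12)-32\,\mathrm{Li}_2(\tfrac16)=17.45062 .
\end{aligned}$$
Inserting these results in (35) and adding the correction,
$$\mathcal{KR}'W_d=\frac2{27\delta^3}-\frac{2h+3s}{27\delta^2}+\frac{r_d}\delta,\qquad r_d=\frac23r_a+\frac{M_1}{18}-\frac{s\ell}9+\frac{F_*}{16}=0.322258 .\tag{36}$$

The higher poles provide a check on the subtractions. If $p_k(G)$ is the coefficient of $\delta^{-k}$ in $\mathcal{KR}'G$, the pole equations of 't Hooft [17] require
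$$L_G\,p_{k+1}(G)=-\sum_\gamma L_\gamma\,p_1(\gamma)\,p_k(G/\gamma).$$
The sum runs over connected divergent proper subgraphs, and a sunset is replaced by an insertion of $-k^2$. For example, $W_c$ must have $4p_2=-\frac4{27}h-\frac49s$, in agreement with (34). All the double and triple poles found above satisfy these equations.

Equations (27)–(29), (34) and (36) give $e_4=0.685385$, and (26) then gives $\eta_2=-0.451592$. With the scaling relations (4), the exponents of Eq. (2) are
$$\begin{aligned}
\nu_\perp&=\tfrac12+\tfrac1{12}\varepsilon+0.042456\,\varepsilon^2-0.023931\,\varepsilon^3+O(\varepsilon^4),\\
\beta&=\tfrac12-\tfrac16\varepsilon+0.002847\,\varepsilon^2-0.042641\,\varepsilon^3+O(\varepsilon^4),\\
\omega&=\varepsilon-0.611541\,\varepsilon^2+1.773552\,\varepsilon^3+O(\varepsilon^4),\\
\eta=4-z=2(1-\Delta)&=0.016461\,\varepsilon^2+0.017315\,\varepsilon^3-0.007434\,\varepsilon^4+O(\varepsilon^5).
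\end{aligned}\tag{37}$$

These series are expected to be only asymptotic, so values in $d=2$ are extrapolations without controlled errors. At $\varepsilon=1$, the $[2/1]$ Padé approximant of (23) and the $[1/1]$ approximant of the bracket in (24) give
$$\nu_\perp\approx0.619,\qquad\eta\approx0.029,\qquad\beta\approx0.314,\qquad\Delta\approx0.986,\qquad z\approx3.971 .$$
The two-loop values are $\nu_\perp=0.626$, $\eta=0.016$ and $\beta=0.315$. Simulations of the two-temperature gas give $\nu_\perp=0.62(3)$ and $\beta\approx0.33$ [8].

In summary, we have renormalized Eq. (2) completely to three loops, and its two-point function to four loops, with every counterterm in closed form. The new terms barely move the estimates of $\nu_\perp$ and $\beta$ in two dimensions. They nearly double the estimates of $\eta$ and of the anomalous parts of $\Delta$ and $z$, for which only the leading term was available. Because the counterterms are given graph by graph, the same orders for multicomponent versions of (3) require only the standard group factors.

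**References**

[1] S. Katz, J. L. Lebowitz and H. Spohn, Phys. Rev. B **28**, 1655 (1983); J. Stat. Phys. **34**, 497 (1984).

[2] H. K. Janssen and B. Schmittmann, Z. Phys. B **64**, 503 (1986); K.-t. Leung and J. L. Cardy, J. Stat. Phys. **44**, 567 (1986).

[3] F. de los Santos and M. A. Muñoz, Phys. Rev. E **61**, 1161 (2000); cond-mat/9910295.

[4] B. Schmittmann, H. K. Janssen, U. C. Täuber, R. K. P. Zia, K.-t. Leung and J. L. Cardy, Phys. Rev. E **61**, 5977 (2000).

[5] P. L. Garrido, M. A. Muñoz and F. de los Santos, Phys. Rev. E **61**, R4683 (2000).

[6] B. Schmittmann and R. K. P. Zia, Phys. Rev. Lett. **66**, 357 (1991).

[7] B. Schmittmann, Europhys. Lett. **24**, 109 (1993).

[8] E. L. Præstgaard, B. Schmittmann and R. K. P. Zia, Eur. Phys. J. B **18**, 675 (2000).

[9] S. Caracciolo, A. Gambassi, M. Gubinelli and A. Pelissetto, J. Stat. Phys. **115**, 281 (2004); G. L. Daquila and U. C. Täuber, arXiv:1112.1605. For the opposite view, see A. Achahbar, P. L. Garrido, J. Marro and M. A. Muñoz, Phys. Rev. Lett. **87**, 195702 (2001).

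[10] A. I. Larkin and D. E. Khmel'nitskii, Sov. Phys. JETP **29**, 1123 (1969); A. Aharony, Phys. Rev. B **8**, 3363 (1973).

[11] E. Brézin and J. Zinn-Justin, Phys. Rev. B **13**, 251 (1976).

[12] A. Kudlis and A. Pikelner, arXiv:2204.02838.

[13] A. N. Vasil'ev, *The Field Theoretic Renormalization Group in Critical Behavior Theory and Stochastic Dynamics* (Chapman & Hall/CRC, 2004). For an analytic four-loop calculation in model A, see arXiv:2512.10591.

[14] H. Kleinert and V. Schulte-Frohlinde, *Critical Properties of $\phi^4$-Theories* (World Scientific, 2001).

[15] A. A. Vladimirov, Theor. Math. Phys. **43**, 417 (1980).

[16] K. G. Chetyrkin and F. V. Tkachov, Phys. Lett. B **114**, 340 (1982).

[17] G. 't Hooft, Nucl. Phys. B **61**, 455 (1973).
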